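\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dto}{\stackrel{d}{\to}}

\begin{document}

\title{Pivotal inference for deviations from separability\\ by means of real-valued partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
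\maketitle

\begin{abstract}
The covariance operator of space-time data is often replaced by a separable approximation. Dette, Dierickx and Kutta proved that self-normalized estimators of the resulting error are asymptotically pivotal, for partial traces, partial products and optimal approximations. Their proof combines an invariance principle in the Banach space of trace-class operators with the differentiability of eigenvectors. In this paper we give a short proof which needs neither. We write all three errors as functions of one sample mean in a Hilbert space and linearize the optimal error by an inequality for Rayleigh quotients. All probabilistic estimates then concern real-valued partial sums. The argument requires only a finite fourth moment, in place of the summability condition on fourth moments imposed previously. Under that condition, the same estimates also give a short proof of the trace-class invariance principle.
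\end{abstract}

\section{Introduction}

Covariance operators of spatio-temporal data are expensive to estimate, to store and to invert. A popular remedy is \textit{separability}: one works with the tensor product of a spatial and a temporal operator. Tests of this assumption for functional data have been developed by \citet{APT17}, \citet{CKR18} and \citet{BD20}. Since exact separability is rare, it is also of interest to know how large the error of a separable approximation is \citep[see][]{Gen07}.

\citet*{DDK20} made this error accessible to statistical inference. They considered approximations by partial traces, approximations by partial products and optimal approximations. Their main result (Theorem~3.8; all numbers refer to the arXiv version of March 2020) states that, for a $\phi$-mixing functional time series, the self-normalized estimator of each of the three errors has a limit free of nuisance parameters. The proof has two substantial parts. As partial traces are discontinuous in the Hilbert--Schmidt norm, it first establishes an invariance principle in the trace norm, by verifying the conditions of the Banach space limit theorems of \citet{Sam84,Sam87}. It then shows that the three operator-valued approximation maps are Fr\'echet differentiable, which for optimal approximations involves the derivatives of eigenvectors.

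Much of the related literature takes a similar route. For independent data, \citet{APT17} and \citet{MP23} handle partial traces with the trace-norm central limit theorem of \citet{Mas06}. \citet{vDD24} prove a trace-class invariance principle for locally stationary processes, and \citet{DDK23} differentiate the approximation maps on a Banach space of continuous kernels. Recently, \citet{BDY26} studied analogous measures for a finite matrix of covariances of a stationary random field.

In the present work we prove the theorem of \citet{DDK20} without any limit theorem for operators. The proof rests on three observations. First, the partial traces of the empirical covariance are sample means themselves. If they are carried along as additional Hilbert--Schmidt coordinates, their discontinuity plays no role. Secondly, the error of the optimal approximation depends only on a norm and a largest singular value. The latter is a maximum, and it can be expanded without following the maximizer. Thirdly, the squared norm in a Hilbert space is a sum over coordinates, so a maximal inequality for real random variables controls the remainder of the expansion. What is left is a real-valued partial sum process. As a by-product the assumptions become weaker; for example, they now allow Brownian sample paths (see Remark~\ref{rem_ass}).

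The individual tools are known. The reduction of optimal separable approximation to a singular value problem is due to \citet{VLP93}. Eigenvalue expansions with a quadratic remainder are classical \citep[see][]{Kat66,Mat98}. Sequential eigenvalues and traces of covariance operators have been reduced to real partial sums in change point analysis \citep{ARS20,DK21}, and \citet{BD20} found the limiting distribution of the partial product measure for independent data. The representation of empirical partial traces as averages is commonly used to compute them \citep[see, for example,][]{MP23}. We use the martingale decomposition of \citet{Gor69}, and the final self-normalization step is that of \citet{Sha10} and \citet{DKV20}, exactly as in \citet{DDK20}. Our contribution is the reduction which makes these tools sufficient.

Section~\ref{sec2} defines the measures of separability. Section~\ref{sec3} contains the model and the results, the main one being Theorem~\ref{thm_main}. There we also recover the trace-class invariance principle, although the main theorem no longer depends on it. The proofs are given in the Appendix.

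\section{Separable approximations in Hilbert spaces}\label{sec2}

In this section we fix the notation for operators and recall the three measures studied by \citet{DDK20}.

\subsection{Operators on tensor products}

Let $H_1,H_2$ be real, separable Hilbert spaces, typically of spatial and of temporal functions, and let $H:=H_1\otimes H_2$. We write $\Sc_1(H)$ and $\Sc_2(H)$ for the trace-class and the Hilbert--Schmidt operators on $H$, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\|\cdot\|_\Lc$ for the operator norm. For $x,y\in H$ the symbol $x\otimes y$ denotes the rank one operator $\ip{y}{\cdot}x$. For operators $A$ on $H_1$ and $B$ on $H_2$, the symbol $A\otimes B$ denotes their tensor product, which acts on $H$. Operators of the latter form are called \textit{separable}.

The \textit{partial traces} of $T\in\Sc_1(H)$ are determined by
\[
\ip{\Tr_2T}{A}=\Tr[T(A^*\otimes \mathrm{Id})],\qquad
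\ip{\Tr_1T}{B}=\Tr[T(\mathrm{Id}\otimes B^*)]
\]
for all $A\in\Sc_2(H_1)$ and $B\in\Sc_2(H_2)$. Since $|\Tr[TL]|\le\|T\|_1\|L\|_\Lc$, we have
\begin{equation}\label{ptbound}
\|\Tr_jT\|_2\le\|T\|_1,\qquad j=1,2.
\end{equation}
For $T\in\Sc_2(H)$ the \textit{restacked operator} $R_T:\Sc_2(H_2)\to\Sc_2(H_1)$ is defined by
\begin{equation}\label{restack}
\ip{R_TB}{A}=\ip{T}{A\otimes B}.
\end{equation}
Products of orthonormal bases of $\Sc_2(H_1)$ and $\Sc_2(H_2)$ form an orthonormal basis of $\Sc_2(H)$. Hence $T\mapsto R_T$ is an isometric isomorphism between the two spaces of Hilbert--Schmidt operators. Under it, separable operators correspond to operators of rank at most one.

\subsection{The three measures}

Fix $\Delta\in\Sc_2(H_2)$. The approximations by partial traces and by partial products are
\[
T^{\rm tr}:=\frac{\Tr_2T\otimes\Tr_1T}{\Tr T},\qquad
T^{\rm prod}:=\frac{(R_T\Delta)\otimes(R_T^*R_T\Delta)}{\|R_T\Delta\|_2^2}.
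\]
Throughout, a quotient with vanishing denominator is set to zero. An \textit{optimal approximation} $T^{\rm opt}$ is a separable operator closest to $T$ in $\Sc_2(H)$. By the Schmidt--Eckart--Young theorem on best rank one approximation, $(R_Tu)\otimes u$ is optimal whenever $u$ is a unit eigenvector for the largest eigenvalue of $R_T^*R_T$. For $\rm x\in\{tr,prod,opt\}$ the absolute and the relative measure are
\[
M^{\rm x}[T]:=\|T-T^{\rm x}\|_2^2,\qquad
M^{\rm x}_{\rm rel}[T]:=M^{\rm x}[T]/\|T\|_2^2 .
\]
They are positively homogeneous of degree $2$ and $0$, respectively, and
\begin{equation}\label{Mopt}
M^{\rm opt}[T]=\|T\|_2^2-\|R_T\|_\Lc^2 .
\end{equation}

\section{Inference for the measures}\label{sec3}

We first describe the model. We then state a deterministic expansion of the measures, the resulting invariance principle for their estimators, and the pivotal limit.

\subsection{The model}

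Let $(X_i)_{i\in\Z}$ be a time series in $H$ with covariance operator $C:=\E[X_0\otimes X_0]$. Put $\Fc_i:=\sigma(X_j:j\le i)$ and
\[
\phi(k):=\sup\big\{|\PP(E'\mid E)-\PP(E')| : E\in\Fc_0,\ \PP(E)>0,\ E'\in\sigma(X_j:j\ge k)\big\}.
\]
We fix $\rm x\in\{tr,prod,opt\}$ and impose the following conditions.

\begin{assumption}\label{ass}~
\begin{itemize}
\item[(1)] $(X_i)_{i\in\Z}$ is strictly stationary and centered, and $\E\|X_0\|^4<\infty$.
\item[(2)] $\sum_{k\ge1}\sqrt{\phi(k)}<\infty$.
\item[(3)] The approximation $C^{\rm x}$ is well defined. That is, $C\ne0$; if $\rm x=prod$, then $R_C\Delta\neq0$; if $\rm x=opt$, then $C^{\rm opt}$ is unique.
\end{itemize}
\end{assumption}

\begin{rem}\label{rem_ass}
\citet{DDK20} assume in addition that $\phi(1)<1$ and that, for some orthonormal basis $(e_q)$ of $H$,
\begin{equation}\label{mas}
\sum_q\alpha_q<\infty,\qquad\text{where }\ \alpha_q:=\big(\E\ip{X_0}{e_q}^4\big)^{1/4}.
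\end{equation}
This condition of \citet{Mas06} implies $\E\|X_0\|^4<\infty$ by Minkowski's inequality. It also implies $\Tr C^{1/2}\le\sum_q\|C^{1/2}e_q\|\le\sum_q\alpha_q<\infty$. It therefore fails if the eigenvalues of $C$ decay like $q^{-2}$, as they do for Brownian motion.
\end{rem}

The sequential estimator $\hat C_n(\lambda)$, $\lambda\in[0,1]$, is the linear interpolation of the values
\[
\hat C_n(k/n):=\frac1n\sum_{i=1}^kX_i\otimes X_i,\qquad k=0,\dots,n,
\]
and $\hat C_n:=\hat C_n(1)$. To treat both kinds of measures at once, we let $F$ stand for $M^{\rm x}$ or $M^{\rm x}_{\rm rel}$ and define for $\lambda\in(0,1]$
\[
\hat F_n(\lambda):=\lambda^2F\big[\hat C_n(\lambda)/\lambda\big]=
\begin{cases}
M^{\rm x}[\hat C_n(\lambda)]&\text{if }F=M^{\rm x},\\[2pt]
\lambda^2M^{\rm x}_{\rm rel}[\hat C_n(\lambda)]&\text{if }F=M^{\rm x}_{\rm rel}.
\end{cases}
\]

\subsection{Linearization and weak convergence}

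We record an operator $T\in\Sc_1(H)$ together with its traces,
\[
JT:=(T,\ \Tr_2T,\ \Tr_1T,\ \Tr T)\ \in\ K:=\Sc_2(H)\oplus\Sc_2(H_1)\oplus\Sc_2(H_2)\oplus\R .
\]
The space $K$ is a separable Hilbert space. The map $J$ is linear, and $\|JT\|\le2\|T\|_1$ by \eqref{ptbound}. The point of the next result is that its remainder involves only the Hilbert norm $\|JT\|$.

\begin{prop}\label{prop_lin}
Under Assumption~\ref{ass} there exist $a\in K$ and $c,\delta>0$ such that, on the set $\{T\in\Sc_1(H):\|JT\|\le\delta\}$, the map $T\mapsto F[C+T]$ is continuous and
\begin{equation}\label{expansion}
\big|F[C+T]-F[C]-\ip{a}{JT}\big|\le c\,\|JT\|^2 .
\end{equation}
For $F=M^{\rm opt}$ the linear term is $\ip{a}{JT}=2\ip{C-C^{\rm opt}}{T}$.
\end{prop}

The linear term determines the long-run variance
\begin{equation}\label{sigma}
\sigma_F^2:=\lim_{n\to\infty}\frac1n\operatorname{Var}\Big(\sum_{i=1}^n\ip{a}{J(X_i\otimes X_i)}\Big).
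\end{equation}
For $F=M^{\rm x}$ the following theorem is Corollary~3.5 of \citet{DDK20}.

\begin{theo}\label{thm_seq}
Let Assumption~\ref{ass} hold and let $I\subset(0,1]$ be a compact interval. Then the limit \eqref{sigma} exists, and
\[
\{Z_n(\lambda)\}_{\lambda\in I}:=\big\{\sqrt n\big(\hat F_n(\lambda)-\lambda^2F[C]\big)\big\}_{\lambda\in I}\dto\{\sigma_F\,\lambda\,\BB(\lambda)\}_{\lambda\in I}
\]
in $\Cc(I,\R)$, where $\BB$ is a standard Brownian motion.
\end{theo}

The proof shows that $Z_n$ is continuous on $I$ on an event whose probability tends to one. Its values outside this event are immaterial.

\subsection{The pivotal limit}

Let $\nu$ be a probability measure on a compact interval $I\subset(0,1]$. We exclude the point mass at $1$, for which the denominators below vanish. The self-normalizer is
\[
\hat V_n:=\Big\{\int_I\big(\hat F_n(\lambda)-\lambda^2F[\hat C_n]\big)^2\,d\nu(\lambda)\Big\}^{1/2}.
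\]

\begin{theo}\label{thm_main}
Let $\rm x\in\{tr,prod,opt\}$ and $F\in\{M^{\rm x},M^{\rm x}_{\rm rel}\}$. If Assumption~\ref{ass} holds and $\sigma_F>0$, then
\begin{equation}\label{pivot}
\frac{F[\hat C_n]-F[C]}{\hat V_n}\ \dto\ W:=\frac{\BB(1)}{\big\{\int_I\lambda^2\big(\BB(\lambda)-\lambda\BB(1)\big)^2\,d\nu(\lambda)\big\}^{1/2}} .
\end{equation}
\end{theo}

The numerator of $W$ is independent of the denominator, so $W$ has a continuous and symmetric distribution. If $q_{1-\alpha/2}$ is its $(1-\alpha/2)$-quantile, the interval with endpoints $F[\hat C_n]\pm q_{1-\alpha/2}\hat V_n$ therefore covers $F[C]$ with asymptotic probability $1-\alpha$.

\begin{rem}~
\begin{itemize}
\item[(1)] For $F=M^{\rm x}$ this is Theorem~3.8 of \citet{DDK20}, without the two conditions of Remark~\ref{rem_ass}. Their constant $\sigma^{\rm x}$ equals $\sigma_F$, because both are the standard deviation of the normal limit of $\sqrt n(M^{\rm x}[\hat C_n]-M^{\rm x}[C])$. (Their formula for $\sigma^{\rm x}$ uses a symbol $\BB_G$ that denotes two different limits. It has to be read as the limit of the centered and scaled residuals $\hat C_n(\lambda)-\hat C_n(\lambda)^{\rm x}$, at $\lambda=1$.)
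\item[(2)] For $F=M^{\rm x}_{\rm rel}$ we obtain their Theorem~3.10 with one correction: the variance that must be positive is that of the relative measure. To see this, let $u_1,u_2\in H_1$ and $v_1,v_2\in H_2$ be orthonormal, and let $X_i=\zeta_i(2u_1\otimes v_1+u_2\otimes v_2)$ with independent standard normal $\zeta_i$. The nonzero singular values of $R_C$ are $4,2,2,1$, so $C^{\rm opt}$ is unique and $M^{\rm opt}[\hat C_n]=9(n^{-1}\sum_{i\le n}\zeta_i^2)^2$ has positive asymptotic variance. However, every $\hat C_n(\lambda)$ is a multiple of $C$, and for the relative measure the statistic in \eqref{pivot} is $0/0$.
\end{itemize}
\end{rem}

\subsection{Weak convergence in the trace norm}

The following result is Theorem~3.3 of \citet{DDK20}, without the condition $\phi(1)<1$. It is not used in the proofs of the preceding theorems. We include it because it follows from the same lemma.

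\begin{theo}\label{thm_trace}
If Assumption~\ref{ass}\,(1), (2) and condition \eqref{mas} hold, then
\[
\big\{\sqrt n\big(\hat C_n(\lambda)-\lambda C\big)\big\}_{\lambda\in[0,1]}\dto\BB_G\quad\text{in }\Cc([0,1],\Sc_1(H)).
\]
Here $G$ is a centered Gaussian element of $\Sc_1(H)$, and $\BB_G$ is a continuous process with stationary, independent increments such that $\BB_G(\lambda)$ is distributed as $\sqrt\lambda\,G$.
\end{theo}

\appendix

\section{Proofs}

\subsection{Real-valued partial sums}

By the \textit{partial sum process} of a sequence $(\xi_i)$ we mean the linear interpolation on $[0,1]$ of $k/n\mapsto n^{-1/2}\sum_{i=1}^k\xi_i$. Besides Doob's $L^2$ inequality we use two textbook facts.
\begin{itemize}
\item[(F1)] If $U$ is $\Fc_0$-measurable, $V$ is $\sigma(X_j:j\ge k)$-measurable, and both are real and square integrable, then $|\operatorname{Cov}(U,V)|\le2\sqrt{\phi(k)}\,\|U\|_{L^2}\|V\|_{L^2}$. This is Ibragimov's inequality \citep[Section~20, Lemma~1]{Bil68}.
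\item[(F2)] The partial sum process of stationary, ergodic, square integrable real martingale differences $D_i$ converges in distribution in $\Cc([0,1],\R)$ to $\|D_0\|_{L^2}\,\BB$ \citep[Theorem~23.1; the case $D_0=0$ is trivial]{Bil68}.
\end{itemize}
Put $b:=2\sum_{k\ge1}\sqrt{\phi(k)}$ and $\kappa:=2+4b$. The following lemma is standard, and its proof is the martingale decomposition of \citet{Gor69}.

\begin{lem}\label{lem}
Let Assumption~\ref{ass}\,(1), (2) hold. Let $\xi_i=h(X_i)$ be real, centered and square integrable, with partial sum process $S_n$. Then
\begin{itemize}
\item[(i)] $\E\sup_\lambda S_n(\lambda)^2\le\kappa^2\,\E\xi_0^2$ for all $n$;
\item[(ii)] the limit $\sigma^2:=\lim_n\E S_n(1)^2$ exists, and $S_n\dto\sigma\BB$ in $\Cc([0,1],\R)$.
\end{itemize}
\end{lem}

\begin{proof}
Taking $U=\E[\xi_k|\Fc_0]$ and $V=\xi_k$ in (F1) gives $\|\E[\xi_k|\Fc_0]\|_{L^2}\le2\sqrt{\phi(k)}\,\|\xi_0\|_{L^2}$. We may therefore define
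\[
\eta_i:=\sum_{k\ge1}\E[\xi_{i+k}|\Fc_i],\qquad D_i:=\xi_i+\eta_i-\eta_{i-1},
\]
and $\|\eta_i\|_{L^2}\le b\|\xi_0\|_{L^2}$. Since $\eta_{i-1}=\E[\xi_i+\eta_i|\Fc_{i-1}]$, the $D_i$ are martingale differences with $\|D_i\|_{L^2}\le(1+b)\|\xi_0\|_{L^2}$. They are stationary and ergodic, being a fixed function of the shifts of the mixing sequence $(X_j)$. Moreover,
\begin{equation}\label{gordin}
\sum_{i=1}^k\xi_i=\sum_{i=1}^kD_i+(\eta_0-\eta_k).
\end{equation}
Take the maximal absolute value over $1\le k\le n$ and then the $L^2$-norm. By Doob's inequality the martingale contributes at most $2\sqrt n\|D_0\|_{L^2}$. As $\max_k\eta_k^2\le\sum_k\eta_k^2$, the last term contributes at most $2\sqrt n\|\eta_0\|_{L^2}$. This proves (i).

For every $\varepsilon>0$ we have $\PP(\max_{0\le k\le n}|\eta_k|>\varepsilon\sqrt n)\le(n+1)\PP(\eta_0^2>\varepsilon^2n)\to0$. Hence the last term of \eqref{gordin}, divided by $\sqrt n$, tends to zero in probability, uniformly in $k$. For $k=n$ it also tends to zero in $L^2$. Thus (ii) follows from (F2), with $\sigma=\|D_0\|_{L^2}$.
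\end{proof}

\subsection{Proof of Proposition~\ref{prop_lin}}

Call a real function $m$ on $K$ \textit{regular} if it is continuous near $JC$ and, for some $a\in K$,
\[
m(JC+y)=m(JC)+\ip{a}{y}+O(\|y\|^2)\qquad\text{as }y\to0 .
\]
It suffices to write $F=m\circ J$ with $m$ regular. We have $M^{\rm x}=m^{\rm x}\circ J$, where for $y=(y_0,y_1,y_2,y_3)\in K$
\[
m^{\rm tr}(y):=\Big\|y_0-\frac{y_1\otimes y_2}{y_3}\Big\|_2^2,\qquad
m^{\rm prod}(y):=M^{\rm prod}[y_0],\qquad
m^{\rm opt}(y):=M^{\rm opt}[y_0].
\]
The functions $m^{\rm tr}$, $m^{\rm prod}$ and $y\mapsto\|y_0\|_2^{-2}$ are composed of bounded linear and bilinear maps and one division. At $JC$ the respective denominators are $\Tr C$, $\|R_C\Delta\|_2^2$ and $\|C\|_2^2$, which are positive by Assumption~\ref{ass}\,(3). These functions are thus smooth near $JC$, and regular by Taylor's theorem. Products of regular functions are regular, so the claim for a relative measure follows from that for the absolute one. Only the continuous function $m^{\rm opt}$ remains.

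Let $\gamma_1\ge\gamma_2$ be the two largest singular values of $R_C$ (with $\gamma_2=0$ if $R_C$ has rank one), and let $u$ be a unit eigenvector of $R_C^*R_C$ for $\gamma_1^2>0$. The gap $g:=\gamma_1^2-\gamma_2^2$ is positive. Otherwise a second such eigenvector $u'\perp u$ would give an optimal approximation $(R_Cu')\otimes u'$ different from $C^{\rm opt}=(R_Cu)\otimes u$. For $T\in\Sc_2(H)$ consider the symmetric operator
\[
\Gamma:=R_{C+T}^*R_{C+T}-R_C^*R_C=R_C^*R_T+R_T^*R_C+R_T^*R_T .
\]
Let $v\in\Sc_2(H_2)$ be a unit vector and $s:=(1-\ip{u}{v}^2)^{1/2}$, so that $\|v-u\|_2\|v+u\|_2=2s$. Then
\begin{align*}
\|R_Cv\|_2^2&\le\gamma_1^2(1-s^2)+\gamma_2^2s^2=\gamma_1^2-gs^2,\\
\ip{\Gamma v}{v}-\ip{\Gamma u}{u}&=\ip{\Gamma(v-u)}{v+u}\le2s\|\Gamma\|_\Lc .
\end{align*}
Adding the two lines yields
\[
\|R_{C+T}v\|_2^2-\gamma_1^2-\ip{\Gamma u}{u}\le2s\|\Gamma\|_\Lc-gs^2\le\|\Gamma\|_\Lc^2/g .
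\]
The left side vanishes for $v=u$. Taking the supremum over $v$, we obtain
\[
0\le\|R_{C+T}\|_\Lc^2-\|R_C\|_\Lc^2-\ip{\Gamma u}{u}\le\|\Gamma\|_\Lc^2/g=O(\|T\|_2^2).
\]
By \eqref{restack}, $\ip{\Gamma u}{u}=2\ip{R_Tu}{R_Cu}+\|R_Tu\|_2^2=2\ip{T}{C^{\rm opt}}+O(\|T\|_2^2)$. Now \eqref{Mopt} gives
\[
M^{\rm opt}[C+T]=M^{\rm opt}[C]+2\ip{C-C^{\rm opt}}{T}+O(\|T\|_2^2),
\]
so $m^{\rm opt}$ is regular. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm_seq}}

The variables $Y_i:=J(X_i\otimes X_i-C)$ are centered in $K$. They are square integrable, because $\|Y_i\|\le2(\|X_i\|^2+\Tr C)$. Their partial sum process is
\[
U_n(\lambda):=\sqrt n\,J\big(\hat C_n(\lambda)-\lambda C\big).
\]
Applying Lemma~\ref{lem}\,(i) to each coordinate in an orthonormal basis $(f_q)$ of $K$, we get
\begin{equation}\label{maxK}
\E\sup_\lambda\|U_n(\lambda)\|^2\le\sum_q\E\sup_\lambda\ip{U_n(\lambda)}{f_q}^2\le\kappa^2\sum_q\E\ip{Y_0}{f_q}^2=\kappa^2\,\E\|Y_0\|^2 .
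\end{equation}
In particular, the event $\{\sup_\lambda\|U_n(\lambda)\|\le\delta\sqrt n\,\min I\}$ has probability tending to one. On this event Proposition~\ref{prop_lin} applies, for all $\lambda\in I$, to $T=\hat C_n(\lambda)/\lambda-C$, since $JT=U_n(\lambda)/(\lambda\sqrt n)$. Thus $Z_n$ is continuous on $I$, and multiplying \eqref{expansion} by $\sqrt n\lambda^2$ gives
\[
\sup_{\lambda\in I}\big|Z_n(\lambda)-\lambda\ip{a}{U_n(\lambda)}\big|\le\frac{c}{\sqrt n}\sup_\lambda\|U_n(\lambda)\|^2 .
\]
The right side is $O_\PP(n^{-1/2})$ by \eqref{maxK}. Lemma~\ref{lem}\,(ii) with $\xi_i=\ip{a}{Y_i}$ shows that the limit \eqref{sigma} exists and that $\ip{a}{U_n}\dto\sigma_F\BB$. The assertion follows from Slutsky's lemma. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm_main}}

Enlarging $I$ without changing $\nu$, we may assume that $1\in I$. The statistic in \eqref{pivot} equals $\Phi(Z_n)$, where
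\[
\Phi(z):=z(1)\Big/\Big\{\int_I\big(z(\lambda)-\lambda^2z(1)\big)^2\,d\nu(\lambda)\Big\}^{1/2}.
\]
The map $\Phi$ is continuous at every $z\in\Cc(I,\R)$ with positive denominator. For $z(\lambda)=\sigma_F\lambda\BB(\lambda)$ the integrand is $\sigma_F^2\lambda^2(\BB(\lambda)-\lambda\BB(1))^2$, which is almost surely positive for each $\lambda\in I\setminus\{1\}$. As $\nu(I\setminus\{1\})>0$, the integral is almost surely positive by Fubini's theorem. The factor $\sigma_F$ cancels, so $\Phi(z)=W$. Theorem~\ref{thm_seq} and the continuous mapping theorem now give \eqref{pivot}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm_trace}}

Here we also use (F2) in $\R^d$: the partial sum process of stationary, ergodic, square integrable martingale differences $D_i\in\R^d$ converges to a Brownian motion with covariance matrix $\E[D_0D_0^\top]$ \citep[Theorem~7.1.4, combined with the ergodic theorem]{EK86}.

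Let $L_n(\lambda):=\sqrt n(\hat C_n(\lambda)-\lambda C)$. The entry $L_n^{pq}:=\ip{L_ne_q}{e_p}$ is the partial sum process of the centered products $\ip{X_i}{e_p}\ip{X_i}{e_q}$. Their $L^2$-norm is at most $\alpha_p\alpha_q$, so Lemma~\ref{lem}\,(i) gives
\begin{equation}\label{entries}
\E\sup_\lambda|L_n^{pq}(\lambda)|\le\kappa\,\alpha_p\alpha_q .
\end{equation}
Since $\|e_p\otimes e_q\|_1=1$, condition \eqref{mas} shows that the series $L_n=\sum_{p,q}L_n^{pq}\,e_p\otimes e_q$ converges absolutely in $\Cc([0,1],\Sc_1(H))$, almost surely. Truncating it to $p,q\le k$ causes an error whose expected norm is, for all $n$, at most
\[
r_k:=\kappa\sum_{\max(p,q)>k}\alpha_p\alpha_q ,
\]
and $r_k\to0$ as $k\to\infty$.

Apply the decomposition \eqref{gordin} to each entry. By (F2) in $\R^d$, the entries with $p,q\le k$ converge jointly to a multivariate Brownian motion $(\BB^{pq})_{p,q\le k}$. These limit laws are consistent in $k$, so all $\BB^{pq}$ can be defined on one probability space. They satisfy \eqref{entries} by the portmanteau theorem. Hence $\BB_G:=\sum_{p,q}\BB^{pq}\,e_p\otimes e_q$ converges in the same sense, with the same bound $r_k$ on the truncation error. Being an almost sure uniform limit of finite dimensional Brownian motions, it has the stated properties, with $G:=\BB_G(1)$.

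Finally, let $f$ be a bounded, $1$-Lipschitz function on $\Cc([0,1],\Sc_1(H))$. Comparing $L_n$ and $\BB_G$ with their truncations gives $\limsup_n|\E f(L_n)-\E f(\BB_G)|\le2r_k$. Letting $k\to\infty$ completes the proof. \hfill$\square$

\end{document}
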